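\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{SuppLem}{Support Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Sch}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\begin{document}
\title{A pointwise estimate for fractional embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's extension of the Bourgain-Brezis-Mironescu theorem to fractional
powers of the Laplacian is derived from one convolution identity and
H\"older's inequality. The estimate holds at every point, and the same
argument covers gradient forms of any order and a range of negative powers.
A separate short proof gives the Maz'ya-Shaposhnikova form of the constant
in the original theorem.
\end{abstract}
\maketitle

An embedding of order $\alpha+\beta$ is commonly reached in two stages:
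differences account for the order $\beta$, and a theorem on fractional
integration supplies the order $\alpha$. Our aim is to remove the second
stage. The difference between two smooth averages of $f$ is itself an average
of differences of any fractional derivative of $f$, so both orders can be
gained at once. No symmetrization, Hardy inequality, fractional integration
theorem, maximal function or interpolation is needed.

\section{Beckner's embedding theorem}

Write $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$, so that
$\Lambda_\alpha=(-\Delta/4\pi^2)^{\alpha/2}$ multiplies $\widehat f$ by
$|\xi|^\alpha$. Primes denote dual exponents. For $0<\beta<1$ and
$1\le p<\infty$ put
$$
(\D g)(x)=\bigg(\int_{\real^n}\frac{|g(x-y)-g(x)|^p}{|y|^{n+p\beta}}\,dy\bigg)^{1/p}.
$$
The following is the main theorem of Beckner's paper (Theorem~1 in
\cite{Beckner}), where it is stated for $\alpha>0$. The case $\alpha=0$ is the
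fractional Sobolev inequality, called there the Bourgain-Brezis-Mironescu
theorem.

\begin{thm}\label{main}
Let $0<\beta<1$, $\alpha>-\beta$ and $1\le p<n/(\alpha+\beta)$. There is a
constant $c=c(n,p,\alpha,\beta)>0$ such that every $f\in\Sch(\real^n)$ satisfies
\begin{equation}\label{eq:main}
\int_{\real^n\times\real^n}
\frac{|(\Lambda_\alpha f)(x)-(\Lambda_\alpha f)(y)|^p}{|x-y|^{n+p\beta}}\,dx\,dy
\ge c\,\|f\|_q^p\ ,\qquad q=\frac{pn}{n-p(\alpha+\beta)}\ .
\end{equation}
\end{thm}

Beckner obtains the case $\alpha=0$ from symmetrization and a sharp Hardy
inequality. He then passes to $\alpha>0$ with the Hardy-Littlewood-Sobolev
inequality
\begin{equation}\label{eq:HLS}
\|f\|_b\le C\|\Lambda_\alpha f\|_a\ ,\qquad 1<a<b<\infty\ ,\quad
\frac1a-\frac1b=\frac{\alpha}n\ .
\end{equation}
For $\alpha=0$ there is a much shorter argument, due to Brezis (see Chapter~15
in \cite{Ponce}; also Lemma~3.1 in \cite{Dao}): compare $f(x)$ with an average
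of $f$ over a ball whose radius depends on $x$. Substituting this for
Beckner's first stage still leaves \eqref{eq:HLS} to be proved. The proof
below extends Brezis's comparison directly to every $\alpha$, and does not use
either the case $\alpha=0$ or \eqref{eq:HLS}.

\begin{proof}[Proof of Theorem~\ref{main}]
Normalize $\|f\|_q=1$, and set $s=\alpha+\beta>0$ and $g=\Lambda_\alpha f$.
Since $\alpha>-n$, the function $\widehat g$ is integrable, so $g$ is bounded
and continuous. Fix $\varphi\in\Sch(\real^n)$ with $\widehat\varphi$ compactly
supported and equal to $1$ near the origin. Dilates are written
$\varphi_t(x)=t^{-n}\varphi(x/t)$.
\medskip

\noindent{\sc Step 1:} define $\psi$ by
$$
\widehat\psi(\xi)=|\xi|^{-\alpha}\big[\widehat\varphi(\xi/2)-\widehat\varphi(\xi)\big].
$$
The bracket vanishes near $0$ and near infinity, so $\psi\in\Sch(\real^n)$ and
$\int\psi=0$. Comparing Fourier transforms gives
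$\varphi_{t/2}*f-\varphi_t*f=t^\alpha\,\psi_t*g$, and therefore
\begin{equation}\label{eq:identity}
(\varphi_{t/2}*f-\varphi_t*f)(x)
=t^\alpha\int_{\real^n}\psi_t(y)\,\big[g(x-y)-g(x)\big]\,dy\ .
\end{equation}

\noindent{\sc Step 2:} H\"older's inequality and scaling give
$$
|(\varphi_{t/2}*f-\varphi_t*f)(x)|\le A\,t^{s}\,(\D g)(x)\ ,\qquad
|(\varphi_r*f)(x)|\le B\,r^{-n/q},
$$
where $A=\big\|\,|y|^{\beta+n/p}\psi\big\|_{p'}$ and $B=\|\varphi\|_{q'}$ are
finite. Sum the first bound over $t=r,\,r/2,\,r/4,\dots$. Since
$(\varphi_t*f)(x)\to f(x)$ as $t\to0$, for every $r>0$ we have
\begin{equation}\label{eq:twoterms}
|f(x)|\le B\,r^{-n/q}+\frac{A}{1-2^{-s}}\,r^{s}\,(\D g)(x)\ .
\end{equation}

\noindent{\sc Step 3:} if $f(x)\ne0$, take $r=(2B/|f(x)|)^{q/n}$, which makes
the first term on the right equal to $|f(x)|/2$. Because $1+sq/n=q/p$,
inequality \eqref{eq:twoterms} becomes
\begin{equation}\label{eq:pointwise}
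|f(x)|^{q/p}\le C\,(\D g)(x)\ ,\qquad C=\frac{2A\,(2B)^{sq/n}}{1-2^{-s}}\ .
\end{equation}
This also holds where $f(x)=0$. Raising to the power $p$ and integrating gives
$1\le C^p\|\D g\|_p^p$, which is \eqref{eq:main} with $c=C^{-p}$.
\end{proof}

\begin{rem}
The individual devices are classical. Choosing the scale point by point goes
back to Hedberg's proof of \eqref{eq:HLS} in \cite{Hedberg}, and its dyadic
form appears in Oru's lemma (see \cite{BM}). Dividing by the symbol on an
annulus is the usual way to change the order of a Besov space (see Chapter~2
in \cite{BCD}). For related pointwise estimates involving derivatives of
integer order, see Van Schaftingen \cite{VS} and Dao \cite{Dao}.

The saving comes from combining these devices in \eqref{eq:identity}.
Hedberg's method would bound $\psi_t*g$ by the maximal function of $g$. It
would then need both the maximal theorem and a prior embedding for $g$. The
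cancellation of $\psi$ gives a bound by $\D g$ instead, and $\|\D g\|_p^p$ is
already the left side of \eqref{eq:main}. For the same reason $p=1$ needs no
separate treatment.
\end{rem}

Since the symbol was used only for division on an annulus, the gradient
estimate in \cite{Beckner} and its higher-order versions have the same proof.

\begin{cor}
Let $\sigma:\real^n\setminus\{0\}\to\complex^N\setminus\{0\}$ be smooth and
positively homogeneous of degree $\alpha$, and let
$\widehat{Tf}=\sigma\widehat f$. Then Theorem~\ref{main} holds with $T$ in place
of $\Lambda_\alpha$, and with $c$ depending also on $\sigma$. In particular, for
an integer $m\ge1$, $0<\beta<1$, $1\le p<n/(m+\beta)$ and $f\in\Sch(\real^n)$,
$$
\int_{\real^n\times\real^n}
\frac{|(\nabla^mf)(x)-(\nabla^mf)(y)|^p}{|x-y|^{n+p\beta}}\,dx\,dy
\ge c\,\|f\|_q^p\ ,\qquad q=\frac{pn}{n-p(m+\beta)}\ .
$$
\end{cor}

\begin{proof}
In Step~1 take $g=Tf$ and
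$$
\widehat\psi(\xi)=\frac{\overline{\sigma(\xi)}}{|\sigma(\xi)|^{2}}\,
\big[\widehat\varphi(\xi/2)-\widehat\varphi(\xi)\big].
$$
Then \eqref{eq:identity} holds with the product read as the bilinear dot
product on $\complex^N$, and Steps~2 and~3 are unchanged. For $\nabla^m$ use
$\sigma(\xi)=(2\pi i\xi)^{\otimes m}$.
\end{proof}

\section{Maz'ya-Shaposhnikova inequality}

Theorem~\ref{main}, here as in \cite{Beckner}, makes no assertion about the
size of $c$, and nothing in this section is needed for it. The best constant
for $p=2$ is a separate result, which Beckner deduces from Lieb's sharp form of
\eqref{eq:HLS}; we do not reprove it. For $\alpha=0$, however, the point of the
work of Bourgain, Brezis and Mironescu \cite{BBM} and of Maz'ya and
Shaposhnikova \cite{MS} was the growth of $c$ as $\beta$ approaches $1$ or $0$.
The constant in \eqref{eq:pointwise} does not show this growth, so we add a
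short proof of their estimate. Write $[f]=\|\D f\|_p$.

\begin{thm}\label{limit}
Let $0<\beta<1$, $1\le p<n/\beta$ and $q=pn/(n-p\beta)$. If
$f:\real^n\to\complex$ is measurable and $|\{|f|>t\}|<\infty$ for all $t>0$, then
\begin{equation}\label{eq:limit}
[f]^p\ge c(n,p)\,\frac{(n-p\beta)^{p-1}}{\beta(1-\beta)}\,\|f\|_q^p\ .
\end{equation}
\end{thm}

\begin{proof}
We cut $F=|f|$ into layers and apply the Support Lemma below to each. For
$k\in\mathbb Z$ let $t_k=\inf\{t>0:|\{F>t\}|\le2^{-k}\}$. These numbers are
finite and nondecreasing, tend to $0$ as $k\to-\infty$, and satisfy
$$
|\{F>t_k\}|\le2^{-k}\le|\{F\ge t_k\}|\ .
$$
Set $d_k=t_k-t_{k-1}$, $a_k=2^{-k/q}d_k$ and $u_k=\min\{(F-t_{k-1})_+,\,d_k\}$.
\medskip

\noindent{\sc Step 1:} the number $|u_k(x)-u_k(y)|$ is the length of the part
of $[t_{k-1},t_k]$ that lies between $F(x)$ and $F(y)$. These lengths add up to
at most $|f(x)-f(y)|$, and $p\ge1$, so $\sum_k[u_k]^p\le[f]^p$. The layer $u_k$
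vanishes off a set of measure at most $2^{1-k}$, and
$\|u_k\|_p^p\ge2^{-k}d_k^p$. Since $1-p\beta/n=p/q$, the lemma gives
\begin{equation}\label{eq:layers}
[f]^p\ge\frac{c(n,p)}{\beta(1-\beta)}\sum_k a_k^p\ .
\end{equation}

\noindent{\sc Step 2:} the sets $\{t_{k-1}<F\le t_k\}$ cover $\{F>0\}$ up to a
null set. Hence
$$
\|f\|_q^q\le2\sum_k\big(2^{-k/q}t_k\big)^q\ ,\qquad\text{where}\quad
2^{-k/q}t_k=\sum_{j\ge0}2^{-j/q}a_{k-j}\ .
$$
Define $\rho>1$ by $1/\rho=1/p'+1/q$. Then
$\sum_{j\ge0}2^{-j\rho/q}\le(1-2^{-1/q})^{-1}\le2q$, and Young's inequality
$\|b*a\|_{\ell^q}\le\|b\|_{\ell^\rho}\|a\|_{\ell^p}$ yields
$$
\|f\|_q\le(4q)^{1/q}(2q)^{1/p'}\|a\|_{\ell^p}\le4\,(2q)^{1/p'}\|a\|_{\ell^p}\ .
$$
Together with \eqref{eq:layers} and $q=pn/(n-p\beta)$, this proves
\eqref{eq:limit}.
\end{proof}

\begin{SuppLem}
Let $0<\beta<1$, $1\le p<n/\beta$ and $0<m<\infty$. If $u\in L^p(\real^n)$
vanishes off a set of measure at most $m$, then
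$$
[u]^p\ge\frac{c(n,p)}{\beta(1-\beta)}\,m^{-p\beta/n}\,\|u\|_p^p\ .
$$
\end{SuppLem}

\begin{proof}
Let $\omega(t)$ be the mean of $\|u(\cdot+h)-u\|_p^p$ over the ball
$B_t=\{|h|<t\}$, and choose $R$ with $|B_R|=2m$. If $t\ge R$, then for each $x$
we have $u(x+h)=0$ on at least half of $B_t$, so
$\omega(t)\ge\frac12\|u\|_p^p$. Splitting a translation into $N$ equal steps
shows that $\omega(Nt)\le N^p\omega(t)$. For $t<R$ take
$N=\lceil R/t\rceil\le2R/t$. The two cases together give
$$
\omega(t)\ge2^{-p-1}\min\{1,t/R\}^p\,\|u\|_p^p\ ,\qquad t>0\ .
$$
By Tonelli's theorem,
$$
[u]^p=(n+p\beta)\,|B_1|\int_0^\infty\frac{\omega(t)}{t^{1+p\beta}}\,dt
\ge\frac{n\,|B_1|}{2^{p+1}}\ \frac{R^{-p\beta}}{p\,\beta(1-\beta)}\ \|u\|_p^p\ .
$$
Finally $R^{-p\beta}\ge\min\{1,|B_1|/2\}\,m^{-p\beta/n}$, because $0<p\beta<n$.
\end{proof}

Cutting into layers is Maz'ya's truncation method, with the levels chosen by
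measure as in Tartar \cite{Tartar}. Kolyada and Lerner \cite{KL} earlier
derived limiting embeddings of this kind from properties of the modulus of
continuity.

\begin{rem}
For $f\in\Sch(\real^n)$ and $\alpha>0$, the function $\Lambda_\alpha f$ tends to
zero at infinity, so Theorem~\ref{limit} applies to it. If the factor
$1/(\beta(1-\beta))$ is wanted in \eqref{eq:main}, it can be carried over by
\eqref{eq:HLS}, at the cost of the constant in that inequality, as in the last
step of Beckner's proof.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin,
{\em Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Beckner}
W. Beckner,
{\em Embedding estimates and fractional smoothness},
arXiv:1206.4215.

\bibitem{BBM}
J. Bourgain, H. Brezis and P. Mironescu,
{\em Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications},
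J. Anal. Math. {\bf 87} (2002), 77--101.

\bibitem{BM}
H. Brezis and P. Mironescu,
{\em Gagliardo-Nirenberg, composition and products in fractional Sobolev spaces},
J. Evol. Equ. {\bf 1} (2001), 387--404.

\bibitem{Dao}
N. A. Dao,
{\em Gagliardo-Nirenberg type inequalities using fractional Sobolev spaces and
Besov spaces}, arXiv:2212.05212.

\bibitem{Hedberg}
L. I. Hedberg,
{\em On certain convolution inequalities},
Proc. Amer. Math. Soc. {\bf 36} (1972), 505--510.

\bibitem{KL}
V. I. Kolyada and A. K. Lerner,
{\em On limiting embeddings of Besov spaces},
Studia Math. {\bf 171} (2005), 1--13.

\bibitem{MS}
V. Maz'ya and T. Shaposhnikova,
{\em On the Bourgain, Brezis, and Mironescu theorem concerning limiting
embeddings of fractional Sobolev spaces},
J. Funct. Anal. {\bf 195} (2002), 230--238.

\bibitem{Ponce}
A. C. Ponce,
{\em Elliptic PDEs, measures and capacities},
EMS Tracts in Mathematics 23, European Mathematical Society, 2016.

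\bibitem{Tartar}
L. Tartar,
{\em Imbedding theorems of Sobolev spaces into Lorentz spaces},
Boll. Unione Mat. Ital. (8) {\bf 1-B} (1998), 479--500.

\bibitem{VS}
J. Van Schaftingen,
{\em Interpolation inequalities between Sobolev and Morrey-Campanato spaces:
a common gateway to concentration-compactness and Gagliardo-Nirenberg
interpolation inequalities},
Port. Math. {\bf 71} (2014), 159--175.

\end{thebibliography}
\end{document}
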